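# The exact approximation ratio of EDCS in general graphs, and an ε-free one-way protocol for matching

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the worst-case approximation ratio of a $(\beta,\beta^-)$ edge-degree constrained subgraph (EDCS) in general graphs, for all integers $\beta>\beta^-\ge1$. It equals the bipartite ratio, for which we give an explicit formula, except at exactly nine parameter pairs. In particular, a $(7,6)$-EDCS of any graph contains a $2/3$-approximate matching, and a $(10,9)$-EDCS contains a $41/61$-approximate matching. No parameters give more than $41/61$.

The same method gives a deterministic one-way protocol for general graphs that sends at most $17n/8$ edges and achieves the optimal ratio $2/3$. The previous bound was $2/3-\varepsilon$ with $O(n/\varepsilon)$ edges.

## 1. Introduction

Graphs are finite and simple, and $\mu(G)$ is the maximum size of a matching in $G$. We write $b$ for the parameter usually called $\beta^-$.

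For integers $\beta>b\ge1$, a spanning subgraph $H$ of $G$ is a **$(\beta,b)$-EDCS** [BS15] if

- $\deg_H(u)+\deg_H(v)\le\beta$ for every $uv\in H$, and
- $\deg_H(u)+\deg_H(v)\ge b$ for every $uv\in G\setminus H$.

Let $\rho(\beta,b)$ be the infimum of $\mu(H)/\mu(G)$ over all such pairs with $\mu(G)>0$. Let $\rho_{\rm bip}(\beta,b)$ be the same infimum for bipartite $G$.

### Previous results

Bernstein and Stein [BS15] proved $\rho_{\rm bip}\ge 2/3-O(\varepsilon)$ for $b\ge(1-\varepsilon)\beta$ and $\beta\ge1/\varepsilon$. For general graphs, this guarantee was proved for $\beta\ge\varepsilon^{-3}$ in [BS16], and for $\beta\ge\varepsilon^{-2}\log(1/\varepsilon)$ by Assadi and Bernstein [AB19]. The best general bound we know of is Behnezhad's [Beh21]:
$$\rho(\beta,b)\ge \tfrac23-\varepsilon\qquad\text{if }\beta\ge50/\varepsilon\text{ and }b\ge(1-\varepsilon/10)\beta .$$

Azarmehr, Behnezhad and Roghani [ABR24] characterized $\rho_{\rm bip}$ by a linear program, which they solved numerically for $\beta\le100$. The best value they found is $\rho_{\rm bip}(6,5)\approx0.6774$. Their analysis is restricted to bipartite graphs.

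In the one-way communication problem, Alice holds a graph $G_A$ and Bob holds a graph $G_B$ on the same $n$ vertices. After one message from Alice, Bob must output a large matching of $G_A\cup G_B$. Goel, Kapralov and Khanna [GKK12] achieved ratio $2/3$ with $O(n)$ edges in bipartite graphs. They also showed that any larger constant requires $n^{1+\Omega(1/\log\log n)}$ communication. For general graphs, the known bounds are $3/5$ with $O(n)$ edges [LS17], and $2/3-\varepsilon$ with $O(n/\varepsilon)$ edges [AB19, Beh21].

### New results

Put $\delta=\beta-b$. For integers $0\le d\le\beta-1$ define
$$
g(d)=\begin{cases}
\dfrac{d}{\beta-d}, & d\le\delta,\\[2mm]
\dfrac{d}{\beta-d}\cdot\dfrac{\beta}{\beta-1}, & d=\delta+1,\\[2mm]
\dfrac{d}{\beta-d-1}, & d\ge\delta+2,
\end{cases}
\qquad\qquad R=\min_{0\le i\le b}\big(g(i)+g(b-i)\big).
$$
A zero denominator gives $+\infty$. Let $R^*=R$, except at the following nine *exceptional pairs*.

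| $(\beta,b)$ | (4,2) | (4,3) | (5,3) | (6,5) | (7,5) | (8,5) | (8,6) | (8,7) | (12,9) |
|---|---|---|---|---|---|---|---|---|---|
| $R$ | 2/3 | 5/3 | 11/12 | 21/10 | 51/40 | 14/15 | 48/35 | 25/12 | 91/66 |
| $R^*$ | 1/2 | 1 | 7/8 | 11/6 | 113/90 | 19/21 | 11/9 | 23/12 | 4/3 |

**Theorem 1.** For all integers $\beta>b\ge1$,
$$\rho(\beta,b)=\frac{R^*}{1+R^*},\qquad \rho_{\rm bip}(\beta,b)=\frac{R}{1+R},$$
and both infima are attained. In particular, the two ratios are equal whenever $\beta\ge13$.

**Corollary 2.** The following hold in general graphs.

1. For all parameters, $\rho(\beta,b)\ge\frac23\cdot\frac b\beta$. For $\beta\ge9$, $\rho(\beta,b)\ge\frac{2b}{2\beta+b}$.
2. For odd $\beta\ge7$, $\rho(\beta,\beta-1)=\frac23$.
3. For even $\beta\ge10$, $\rho(\beta,\beta-1)=\frac{2\beta^2-4\beta+4}{3\beta^2-6\beta+4}>\frac23$.
4. The unique best pair is $(10,9)$, with $\rho=41/61\approx0.6721$. In contrast, $\rho(6,5)=11/17<2/3$, although $\rho_{\rm bip}(6,5)=21/31$.

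**Theorem 3.** Given an $n$-vertex graph $G_A$, one can compute in deterministic polynomial time a subgraph $S$ with at most $17n/8$ edges such that, for every graph $G_B$,
$$\mu(S\cup G_B)\ge\tfrac23\,\mu(G_A\cup G_B).$$

Behnezhad [Beh21] introduced the idea of analysing an EDCS through its Gallai–Edmonds decomposition. We similarly start from a Tutte–Berge set of $H$, but replace the analysis of augmenting paths by a charging argument that is tight.

Section 2 develops this argument, and Section 3 proves Theorem 3. Sections 4–6 prove Theorem 1. Finitely many small parameter pairs are handled by tables that can be checked by hand.

## 2. The charging argument

Let $H$ be a spanning subgraph of $G$, with weights $x_e\in[0,1]$ on the edges of $H$. Let $d(v)$ be the weighted degree of $v$. For an EDCS, all weights will be $1$.

Let $r>0$. Let $f$ be a function from degrees to $[0,r]$ with $f(0)=0$ and
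$$f(d(u))+f(d(v))\ge r\qquad\text{for all }uv\in G\setminus H. \tag{1}$$
Put $p(d)=f(d)/d$ for $d>0$, and $p(0)=0$.

Fix a maximum matching $M$ of $G$. By the Tutte–Berge formula [LP86], there is a vertex set $A$ such that
$$\mu(H)=|A|+\sum_K\lfloor |K|/2\rfloor,$$
where $K$ ranges over the components of $H-A$.

A vertex is **needy** if it lies outside $A$ and is covered by $M\setminus H$. A component $K$ with $m$ needy vertices has **type** $(j,z)$, where
$$j=\lfloor m/2\rfloor,\qquad z=\lfloor|K|/2\rfloor-j.$$
Write $d_K(v)$ for the weighted degree of $v$ inside $K$, which we call its inner degree. For $u\in A$ and for each component $K$, define
$$L(u)=\sum_{v\text{ needy},\ uv\in H}x_{uv}\,p(d(v)),\qquad D(K)=\sum_{v\in K\text{ needy}}d_K(v)\,p(d(v)).$$

**Lemma 4.** Suppose the following two conditions hold.

- **(A)** Every $u\in A$ has $L(u)\le1+r/2$. Moreover, $L(u)\le1$ if $uv\in M\cap H$, and $L(u)\le1+f(d(v))$ if $uv\in M\setminus H$.
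- **(K)** Every component $K$ of type $(j,z)$ has $D(K)\le(1+r)j+z$.

Then $(1+r)\mu(H)\ge r\mu(G)$.

*Proof.* Give $1+r$ units to each vertex of $A$, and $(1+r)\lfloor|K|/2\rfloor$ units to each component $K$. The total is $(1+r)\mu(H)$.

Each needy vertex $v$ collects $x_{uv}p(d(v))$ for each edge $uv\in H$. This is paid by $u$ if $u\in A$, and by the component of $v$ otherwise. Thus $v$ collects $f(d(v))$. A vertex $u\in A$ keeps $1+r-L(u)\ge r/2$. A component of type $(j,z)$ keeps at least $rz$.

Now every edge of $M$ can be paid $r$ units:

- An edge of $M\cap H$ with an endpoint in $A$ is paid by that endpoint, which kept at least $r$.
- Any other edge of $M\cap H$ joins two non-needy vertices of one component. That component contains at most $\lfloor(|K|-m)/2\rfloor\le z$ such edges, and it pays for them.
- An edge $uv\in M\setminus H$ is paid by its endpoints. If neither is in $A$, use (1). If both are, each kept at least $r/2$. If only $u$ is, then $u$ kept at least $r-f(d(v))$ and $v$ holds $f(d(v))$. ∎

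The proof also permits *subsidies*: a vertex $u\in A$ may pay an extra amount to a component $K$. That amount is added to $L(u)$ and subtracted from $D(K)$. We use this only for $(\beta,b)=(6,5)$.

To estimate $D(K)$, we **pad** the component. Add an isolated dummy vertex if $|K|$ is even, so that $|K|=2j+2z+1$. Choose a set $N\subseteq K$ of exactly $2j+1$ vertices containing all needy vertices of $K$, and put
$$T=\sum_{v\in N}d_K(v).$$
If $p\le P$ everywhere, then $D(K)\le PT$.

**Lemma 5.** Suppose $d(u)+d(v)\le\beta$ for every edge $uv$ of positive weight. Then
$$T\le(2j+1)(2j+2z), \tag{2}$$
$$T\le\frac\beta2(2j+1)+\frac\beta5z. \tag{3}$$

Suppose further that $\beta$ is an integer and all weights are $1$. Let $\varphi\ge0$ be nondecreasing, and let $F,c\ge0$. Assume that every integer $1\le d\le\beta-1$ with $\varphi(d)>F$ satisfies
$$\frac{\beta-d}{d}\big(\varphi(d)-F\big)\le\min\{c,\ F-\varphi(\beta-d)\}. \tag{4}$$
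Then
$$\sum_{v\in N,\ d(v)>0} d_K(v)\frac{\varphi(d(v))}{d(v)}\le F(2j+1)+2cz. \tag{5}$$

*Proof.* Inequality (2) follows from $d_K(v)\le|K|-1$.

For the other bounds, give mass $F$ to each vertex of $N$ and mass $c$ to each vertex of $K\setminus N$. Each vertex $v$ sends an $x_e/d(v)$ fraction of its mass to each incident edge $e$ of positive weight inside $K$. Comparing edge by edge gives
$$\sum_{v\in N}d_K(v)\,q(d(v))\le F(2j+1)+2cz$$
for any function $q$ such that, for all possible positive degrees with $d+d'\le\beta$,
$$\frac Fd+\frac F{d'}\ge q(d)+q(d')\qquad\text{and}\qquad \frac Fd+\frac c{d'}\ge q(d).$$

For (3), take $q\equiv1$, $F=\beta/2$ and $c=\beta/10$. Both conditions follow from the Cauchy–Schwarz bound $\alpha/d+\alpha'/d'\ge(\sqrt\alpha+\sqrt{\alpha'})^2/\beta$, since $\sqrt{1/2}+\sqrt{1/10}>1$.

For (5), take $q(d)=\varphi(d)/d$. The second condition is trivial if $\varphi(d)\le F$, and the first is trivial if also $\varphi(d')\le F$. If $\varphi(d)>F$, then (4) and $d'\le\beta-d$ give
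$$\frac{\varphi(d)-F}{d}\le\frac{\min\{c,\ F-\varphi(d')\}}{d'},$$
which implies both conditions. The first condition is symmetric in $d$ and $d'$, so this covers all cases. ∎

## 3. Proof of Theorem 3

In this section only, $\beta=9/2$. Maximize the concave function
$$\beta\sum_e x_e-\frac12\sum_v d(v)^2\qquad\text{over }x\in[0,1]^{E(G_A)},$$
where $d(v)=\sum_{e\ni v}x_e$. This is a fractional version of the potential used to prove that an EDCS exists [BS16, AB19]. An exact rational optimum can be found in polynomial time [KTK80].

The partial derivative with respect to $x_{uv}$ is $\beta-d(u)-d(v)$. Hence every optimum satisfies
$$x_{uv}>0\ \Rightarrow\ d(u)+d(v)\le\beta,\qquad x_{uv}<1\ \Rightarrow\ d(u)+d(v)\ge\beta. \tag{6}$$

The objective depends only on the degrees. Using linear programming, replace $x$ by a vertex of the polytope of vectors in $[0,1]^{E(G_A)}$ with the same degrees. Let $S$ be its support.

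**Size.** The polytope has $n$ equality constraints, so at most $n$ coordinates of $x$ lie strictly between $0$ and $1$. By (6),
$$n\ge\sum_{uv\in S}x_{uv}\Big(\frac1{d(u)}+\frac1{d(v)}\Big)\ge\frac4\beta\sum_ex_e .$$
So at most $9n/8$ coordinates equal $1$, and $|S|\le17n/8$.

**Approximation.** Apply Lemma 4 to $G=G_A\cup G_B$ and $H=S\cup G_B$, giving weight $0$ to the edges of $G_B\setminus S$. All weighted degrees lie in $[0,\beta)$. Take $r=2$ and
$$f(y)=\begin{cases}y/(\beta-y),&0\le y\le\beta/2,\\ 2-(\beta-y)/y,&\beta/2\le y\le\beta.\end{cases}$$
This function is increasing and satisfies $f(y)+f(\beta-y)=2$. Thus (6) implies (1).

Since $t+1/t\ge2$ for $t>0$, we have $p(y)\le1/(\beta-y)$. So $p(d(v))\le1/d(u)$ on every edge $uv$ of positive weight. Therefore $L(u)\le1$ for all $u\in A$, which gives (A).

We also have $p\le1/2$. For $y\le\beta/2$ we have $p(y)\le4/9$, and for larger $y$ the claim is equivalent to $(y-3)^2\ge0$. Hence $D(K)\le T/2$.

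If $j=0$, then (2) gives $D(K)\le z$. For type $(1,0)$, it gives $D(K)\le3$. In all other cases $j\ge1$ and $j+z\ge2$, and (3) gives
$$D(K)\le\tfrac98(2j+1)+\tfrac9{20}z\le3j+z.$$
This proves (K), so $3\mu(H)\ge2\mu(G)$. ∎

## 4. The demand function for an EDCS

From now on, $H$ is a $(\beta,b)$-EDCS of $G$ and all weights are $1$.

### Elementary bounds

The definition of $g$ gives
$$\frac{d}{\beta-d}\le g(d)\le\frac d{\beta-d-1}. \tag{7}$$
In particular, $g$ is increasing. We need three bounds on $R$.

- **(R1)** $R\ge 2b/(2\beta-b)$.
- **(R2)** If $\delta\ge b/2$, then $R\le1$.
- **(R3)** $R\le2$ unless $\delta=1$ and $\beta\ge4$ is even. In that case $R\le2+\frac4{\beta(\beta-2)}\le\frac52$.

Bound (R1) follows from (7) and the convexity of $y/(\beta-y)$. For the others, use $R\le g(\lfloor b/2\rfloor)+g(\lceil b/2\rceil)$.

In (R2), both terms use the first line of the definition of $g$. For even $b$, each is at most $1/2$. For $b=2y+1$, their sum is at most $\frac y{2y+2}+\frac{y+1}{2y+1}\le1$.

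In (R3), both terms are at most $1$ if $\lceil b/2\rceil\le(\beta-1)/2$. Otherwise $(\beta,b)=(2y,2y-1)$. Then the sum is at most $\frac{y-1}y+\frac y{y-1}$ for $y\ge2$, and it equals $1$ for $y=1$.

### The function $f$

Let $r\in\{R,R^*\}$, so $r\le R$. Put $h(i)=\min\{g(i),r/2\}$ for $0\le i\le\beta-1$, and $h(i)=0$ for $i<0$. Define
$$f(d)=\begin{cases}h(d),&d\le b/2,\\ r-h(b-d),&d\ge b/2.\end{cases} \tag{8}$$
For even $b$, the two lines agree at $b/2$, because $2g(b/2)\ge r$.

The function $f$ is nondecreasing, takes values in $[0,r]$, and satisfies $f(d)+f(b-d)=r$ for $0\le d\le b$. So (1) holds.

Moreover, $h\le f\le g$. The lower bound is immediate. For the upper bound with $b/2\le d\le b$, both $r-g(b-d)$ and $r/2$ are at most $g(d)$. For $d>b$, use $f(d)=f(b)$.

**Lemma 6.** Let $1\le d\le\beta-1$ and $a=\beta-d$. Then
$$(a-1)\,p(d)\le1\qquad\text{and}\qquad a\,p(d)\le1+h(d-\delta).$$

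*Proof.* The first inequality follows from $f\le g$ and (7). If $d\le\delta$, then $ap(d)\le1$ and we are done. So let $i=d-\delta\ge1$, and note that $a+i=b$.

*Step 1: $ap(d)\le1+g(i)$.* If $i=1$, then $ap(d)\le\beta/(\beta-1)=1+g(1)$. If $ia\ge\beta$, then $a\ge2$ and
$$ap(d)\le1+\frac1{a-1}\le1+\frac i{\beta-i}\le1+g(i).$$

It remains to treat $i\ge2$ and $ia<\beta$. Here $d>a$ and $d\ge3$, and we show the stronger bound $af(d)\le d$. This is clear if $r\le1$. It follows from (R3) if $a=1$.

Otherwise $a,i\ge2$, so $b\ge4$ and $\beta>ia\ge2(b-2)$. Hence $\delta\ge b-3$. Since $r>1$, (R2) gives $\delta<b/2$. Only $(\beta,b)=(5,4)$ and $(7,5)$ remain. For $(5,4)$ we have $a=2$, $d=3$ and $f(3)=17/12$. For $(7,5)$ we have $a\le3$, $d\ge4$ and $r\le51/40$. The bound holds in both cases.

*Step 2: $ap(d)\le1+r/2$.* Suppose first that $a\le d$. If $a=1$, then $ap(d)\le r/d\le r/2$. If $a\ge2$, then $ap(d)\le\min\{r,2\}\le1+r/2$.

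Now suppose $a>d$. Then $b\ge4$ and $a-1\ge(\beta-1)/2$. For $b\ge4$, (R1) and the list of exceptional pairs give $r\ge b/(\beta-1)$. Therefore
$$ap(d)\le1+\frac1{a-1}\le1+\frac2{\beta-1}\le1+\frac r2. \qquad∎$$

**Condition (A) holds.** Let $u\in A$ have a needy neighbour, since otherwise $L(u)=0$. Among the degrees of its needy neighbours, choose $d$ maximizing $p(d)$. Then $d(u)\le a=\beta-d$, so
$$L(u)\le ap(d)\le1+h(d-\delta)\le1+r/2.$$
If $uv\in M\cap H$, then $v$ is not needy, so $L(u)\le(a-1)p(d)\le1$. If $uv\in M\setminus H$, then $d(v)\ge b-a=d-\delta$, so $h(d-\delta)\le f(d(v))$.

**The bipartite lower bound.** If $H$ is bipartite, König's theorem lets us take $A$ to be a minimum vertex cover. All components are then single vertices, and (K) is trivial. Lemma 4 with $r=R$ gives $\mu(H)\ge\frac R{1+R}\mu(G)$.

This also settles the general lower bound for $\beta\le3$, because $H$ is then a forest.

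## 5. Condition (K) in general graphs

Throughout this section, $\beta\ge4$ and $r=R^*$.

### 5.1 A density bound

Define $\Gamma=\beta+2$ for $\beta\in\{4,8\}$ and for $\beta\ge12$. For the other values of $\beta$, define $\Gamma$ by Table 1.

**Table 1.** The last six columns are upper bounds on $T$, by type $(j,z)$.

| $\beta$ | $\Gamma$ | $F$ | $c$ | (1,0) | (1,1) | (1,2) | (2,0) | (2,1) | (3,0) |
|---|---|---|---|---|---|---|---|---|---|
| 5 | 6 | 12/5 | 2/5 | 6 | 8 | 8 | 12 | 12 | 16 |
| 6 | 7 | 3 | 1/2 | 6 | 9† | 11 | 14 | 16 | 20 |
| 7 | 8 | 24/7 | 2/3 | 6 | 10† | 12 | 16 | 18 | 24 |
| 9 | 10 | 40/9 | 7/9 | 6 | 12 | 16 | 20 | 23 | 30 |
| 10 | 34/3 | 5 | 6/7 | 6 | 12 | 18 | 20 | 26 | 34 |
| 11 | 38/3 | 60/11 | 1 | 6 | 12 | 18 | 20 | 29 | 38 |

**Lemma 7.** The bounds in Table 1 hold, and $T\le\Gamma\,(j+z/3)$ for every $\beta\ge4$ and every type.

*Proof.* *The case $\beta=8$ or $\beta\ge12$.* Put $m=2j+1$, $\ell=2z$, $Q=\beta/2+1$ and $\eta=Q/3-\beta/10>0$. The claim is $T\le Q(m-1)+Q\ell/3$. If it fails, then (3) and (2), respectively, give
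$$Q-m>\eta\ell,\qquad \ell\,(m-Q/3)>(m-1)(Q-m).$$
These imply $1\le m<Q$, $\ell>0$ and
$$m-Q/3>(m-1)\eta.$$
This last inequality is linear in $m$. It is false at $m=1$. At $m=Q$ it says $\beta^2-5\beta-20<0$, which is false for $\beta\ge8$. So it is false on all of $[1,Q]$, a contradiction.

*The rows of Table 1.* In each row, (4) holds with $\varphi(d)=d$. Thus $T\le F(2j+1)+2cz$. The unmarked entries follow from this bound and (2), since $T$ is an integer and is even when $z=0$.

For the two entries marked †, we have $|N|=3$ and $|K|=5$, and there are three possibilities:

- If $N$ is independent, then $T\le6$.
- If $N$ is a triangle, then $T\le\lfloor3\beta/2\rfloor$.
- Otherwise $N$ contains an edge, and its third vertex has inner degree at most $3$. Then $T\le\beta+3$.

This proves both marked entries.

Every entry is at most $\Gamma(j+z/3)$. For $j=0$, (2) gives $T\le2z\le\Gamma z/3$. For $j+z\ge4$, the linear bound suffices, because every row satisfies
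$$F\le4\min\{\Gamma-2F,\ \Gamma/3-2c\}.$$
Finally, the row $\beta=5$ also covers $\beta=4$. ∎

By Lemma 7, condition (K) holds whenever
$$\max_d p(d)\le\frac{\min\{1+r,\,3\}}{\Gamma}. \tag{9}$$

### 5.2 The main range

**Lemma 8.** Inequality (9) holds if $b\ge12$. It also holds if $b\ge6$ and $\delta\ge b/2$.

*Proof.* No exceptional pair lies in this range, so $r=R$. Put
$$P=\frac{\min\{1+r,3\}}{\beta+2},\qquad s=\beta+\delta=2\beta-b.$$
Since $\Gamma\le\beta+2$, it suffices to prove $p\le P$.

*Degrees $d<b/2$.* By (R1) and $(2\beta+b)/s\le3$, we have $P\ge\frac{2\beta+b}{s(\beta+2)}$. If $b$ is even, (7) gives $p(d)\le2/s\le P$. If $b$ is odd, (7) gives $p(d)\le2/(s-1)$. This is at most $P$ because $(b-4)s\ge3s\ge2\beta+b$.

*Degrees $d\ge b/2$.* As $f$ is constant from $b$ onward, assume $d\le b$. By (7) and (R1), $h(b-d)\ge(b-d)/(\delta+d)$. The AM–GM inequality then gives
$$f(d)\le1+r-\frac\beta{\delta+d}\le1+r+P(\delta+d)-2\sqrt{P\beta}.$$
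It therefore suffices to prove
$$1+r+P\delta\le2\sqrt{P\beta}. \tag{10}$$

If $r>2$, then (R3) forces $\delta=1$ and $\beta\ge14$. The left side of (10) is at most $3+\frac1{42}+\frac3{16}<3.22$. The right side is at least $2\sqrt{21/8}>3.24$.

If $r\le2$, then (10) is equivalent to
$$(1+r)(s+2)^2\le4\beta(\beta+2). \tag{11}$$
Set $(B,t)=(\beta,2)$ if $\delta\ge b/2$, and $(B,t)=(\beta-1,4)$ otherwise. Put $w=2B-b$. Then $s+2=w+t$ and $2B+t=2\beta+2$.

In both cases $g(i)\le i/(B-i)$ for $i\le\lceil b/2\rceil$. Hence
$$r+2\le\frac B{B-\lfloor b/2\rfloor}+\frac B{B-\lceil b/2\rceil}\le\frac{4Bw}{w^2-1}.$$
This rearranges to $(1+r)w\le2B+b+(r+2)/w$. Consequently,
$$
\begin{aligned}
(1+r)(w+t)^2&\le(2B+b)(w+2t)+(r+2)(1+2t/w)+(1+r)t^2\\
&=4\beta(\beta+2)-(b-t)^2+\big[\,4+(r+2)(1+2t/w)+(1+r)t^2\,\big].
\end{aligned}
$$
We have $w\ge12$ in both cases. If $t=2$, then $r\le1$ by (R2), so the bracket is at most $16\le(b-2)^2$. If $t=4$, then $b\ge12$, and the bracket is at most $4+\frac{20}3+48<64\le(b-4)^2$. This proves (11). ∎

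### 5.3 Small $b$

Consider the pairs with $b\le2$, and those with $b=3,4,5$ and $\beta\ge7,8,11$, respectively. For $b\le2$ we have $r\le1/2$. In the other three families, $r$ is at most $17/30$, $2/3$ and $43/72$, respectively.

Thus $r\le2/3$, and the trivial bound $D(K)\le r(2j+1)$ proves (K) when $z\ge1$ or $j\ge2$. Type $(0,0)$ has $D(K)=0$.

For type $(1,0)$ and $b\le2$, we have $D(K)\le3r\le1+r$. In the other three families, $p(d)\le1/(\beta-2)$ for $d\le2$, and $p(d)\le r/3$ for $d\ge3$. So
$$D(K)\le\max\Big\{\frac6{\beta-2},\ 2r\Big\}\le1+r.$$
The last inequality is immediate for $\beta\ge8$. For $(7,3)$ it follows from $r=17/30$.

### 5.4 The remaining 32 pairs

The pairs not yet covered are:

- $b=3$ with $4\le\beta\le6$;
- $b=4$ with $5\le\beta\le7$;
- $b=5$ with $6\le\beta\le10$;
- $6\le b\le11$ with $\delta<b/2$.

From now on let $P=\max_d f(d)/d$. This maximum is attained at some $d\le b$ and is computed directly from (8). Table 2 shows that 26 of these pairs satisfy $P\Gamma\le\min\{1+r,3\}$, which is (9).

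**Table 2.** Decimals are rounded up.

| $(\beta,b)$ | $r$ | $P$ | $P\Gamma$ | $(\beta,b)$ | $r$ | $P$ | $P\Gamma$ |
|---|---|---|---|---|---|---|---|
| (4,3) | 1 | 1/3 | 2 | (10,9) | 41/20 | 31/120 | 2.93 |
| (5,3) | 7/8 | 5/16 | 15/8 | (11,9) | 5/3 | 301/1440 | 2.65 |
| (6,4) | 1 | 4/15 | 1.87 | (12,9) | 4/3 | 1/6 | 7/3 |
| (7,4) | 4/5 | 19/90 | 1.69 | (13,9) | 323/288 | 1183/8640 | 2.06 |
| (8,5) | 19/21 | 4/21 | 40/21 | (11,10) | 2 | 11/49 | 2.85 |
| (9,5) | 11/14 | 1/6 | 1.67 | (12,10) | 5/3 | 43/231 | 2.61 |
| (10,5) | 19/28 | 1/7 | 1.62 | (13,10) | 10/7 | 79/490 | 2.42 |
| (8,6) | 11/9 | 2/9 | 20/9 | (14,10) | 140/117 | 233/1755 | 2.13 |
| (9,7) | 25/16 | 143/560 | 2.56 | (12,11) | 61/30 | 307/1470 | 2.93 |
| (10,7) | 221/189 | 5/27 | 2.10 | (13,11) | 12/7 | 389/2240 | 2.61 |
| (9,8) | 2 | 7/25 | 2.80 | (14,11) | 83/56 | 745/4928 | 2.42 |
| (10,8) | 8/5 | 9/40 | 2.55 | (15,11) | 9/7 | 71/539 | 2.24 |
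| (11,8) | 44/35 | 247/1400 | 2.24 | (16,11) | 301/275 | 628/5775 | 1.96 |

For the last six pairs, apply Lemma 5 with $\varphi=f$ and the constants in Table 3. These constants satisfy (4), so
$$D(K)\le F(2j+1)+2cz.$$
This proves (K) for every type with $F\le(1+r-2F)j+(1-2c)z$. Types with $j=0$ satisfy (K) by (2), since $P\le1/2$. The last column lists all other types.

**Table 3.** In each row, $r=f(b)$.

| $(\beta,b)$ | $f(1),\dots,f(b)$ | $P$ | $F$ | $c$ | Remaining types |
|---|---|---|---|---|---|
| (5,4) | 1/4, 5/6, 17/12, 5/3 | 17/36 | 16/15 | 7/30 | (1,0) |
| (6,3) | 1/5, 1/2, 7/10 | 1/4 | 7/10 | 0 | (1,0), (2,0) |
| (6,5) | 1/5, 3/5, 37/30, 49/30, 11/6 | 37/90 | 37/30 | 1/4 | (1,0), (1,1), (2,0), (3,0) |
| (7,5) | 1/6, 2/5, 77/90, 49/45, 113/90 | 77/270 | 43/45 | 1/4 | (1,0), (1,1), (2,0) |
| (7,6) | 1/6, 7/15, 1, 23/15, 11/6, 2 | 23/60 | 5/4 | 1/4 | (1,0), (1,1), (2,0) |
| (8,7) | 1/7, 8/21, 3/4, 7/6, 43/28, 149/84, 23/12 | 43/140 | 7/6 | 1/4 | (1,0), (1,1) |

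For the remaining types, use $D(K)\le PT$, with $T$ bounded by Table 1, or by (2) when $\beta=8$. This proves (K) in all but the following five cases.

**Pair $(5,4)$, type $(1,0)$.** There are at most three edges, and each has an endpoint of degree at most $2$. Hence $D(K)\le3(\frac5{12}+\frac{17}{36})=\frac83=1+r$.

**Pair $(6,3)$, type $(2,0)$.** Since $T\le14$, some vertex has inner degree at most $2$. Hence $D(K)\le4r+2P=3.3<2(1+r)$.

**Pair $(7,6)$, type $(2,0)$.** There are at most eight edges, and each has an endpoint of degree at most $3$. Hence $D(K)\le8(\frac13+\frac{23}{60})<6=2(1+r)$.

**Pair $(7,5)$, type $(2,0)$.** If no vertex has inner degree $4$, then $T\le14$, and $14P<2(1+r)$. Otherwise one such vertex contributes at most $4\max_{d\ge4}p(d)=49/45$. Since $T\le16$,
$$D(K)\le\tfrac{49}{45}+12P=\tfrac{203}{45}=2(1+r).$$

**Pair $(6,5)$, type $(2,0)$.** Here we use subsidies. For each $H$-edge from $u\in A$ to a needy vertex $v$ of degree $3$, let $u$ pay an extra $4/45$ to the component of $v$. The total payment on that edge becomes $\frac{37}{90}+\frac4{45}=\frac12$.

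Both inequalities of Lemma 6 remain true with $1/2$ in place of $p(3)$, since $2\cdot\frac12\le1$ and $3\cdot\frac12\le1+h(2)=\frac85$. So the proof of (A) still applies. Subsidies can only help the other components.

We need $D(K)\le17/3$. If $K$ has at most six edges, then $D(K)\le12P<17/3$. Otherwise it has seven edges. A vertex of inner degree $4$ would force all other degrees to be at most $2$, leaving at most six edges. So the inner degrees are $3,3,3,3,2$.

Every vertex has a neighbour of inner degree $3$, so every vertex has $H$-degree at most $3$. The first four vertices contribute at most $4f(3)=74/15$. The fifth contributes:

- $0$ if it is not needy;
- $3/5$ if it is needy and has degree $2$;
- $2P-\frac4{45}=\frac{11}{15}$, after the subsidy, if it is needy and has degree $3$.

The total is at most $85/15=17/3$.

Conditions (A) and (K) are now established for all parameters. Lemma 4 gives $\rho(\beta,b)\ge R^*/(1+R^*)$.

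## 6. Tight examples

For each $d$ with $g(d)<\infty$, we build a **$d$-gadget**. This is a bipartite graph $G'$ with a $(\beta,b)$-EDCS $H'$ and two disjoint sets of vertices, called *hubs* and *ports*, such that:

- all ports have $H'$-degree $d$ and lie on the same side;
- the hubs cover all edges of $H'$;
- $G'$ has a matching that avoids the ports and has as many edges as there are hubs;
- the number of hubs is $g(d)$ times the number of ports.

Call an edge of $G'\setminus H'$ *omitted*. For $d=0$, take a single isolated port. For $d\ge1$ there are three constructions.

**Case $d\le\delta$.** Let $H'$ contain $K_{d,\beta-d}$, with $d$ hubs and $\beta-d$ ports. Join each hub to its own new vertex by an omitted edge. This is allowed because hubs have degree $\beta-d\ge b$.

**Case $d=\delta+1$.** Take $\beta-1$ copies of $K_{d,\beta-d}$, with hubs and ports as before. These hubs have degree $b-1$. Add to $H'$ another $d$ stars $K_{1,\beta-1}$, whose centres are also hubs. Match the $d(\beta-1)$ leaves to the original $d(\beta-1)$ hubs by omitted edges. Join each centre to its own new vertex by an omitted edge. There are $d\beta$ hubs and $(\beta-1)(\beta-d)$ ports.

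**Case $d\ge\delta+2$.** Take $K_{d,\beta-d-1}$, with $d$ hubs and $\beta-d-1$ ports. Attach a pendant $H'$-edge to each hub. This generalizes the building block of the $2/3$ example of [BS15].

The four listed properties are immediate in each case.

### The value $R$

Choose $i$ with $R=g(i)+g(b-i)$. For a suitable integer $\ell$, take disjoint $i$-gadgets with $\ell$ ports in total, and further disjoint $(b-i)$-gadgets with $\ell$ ports in total. Join the two sets of ports by a perfect matching of omitted edges.

The result is a bipartite graph $G$ with a $(\beta,b)$-EDCS $H$. It satisfies $\mu(H)\le R\ell$ and $\mu(G)\ge R\ell+\ell$. Thus $\rho\le\rho_{\rm bip}\le R/(1+R)$.

### The exceptional pairs

Put into $H$ a *core* graph on $2k+1$ vertices whose edges have degree sums at most $\beta$. Join each core vertex $v$ by an omitted edge to its own port of degree $b-d(v)$. Take enough copies of the core that all gadget counts are integers.

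There are $\sigma=\sum_v g(b-d(v))$ hubs per core. Per core, $\mu(H)\le k+\sigma$ and $\mu(G)\ge2k+1+\sigma$. So the ratio is at most $r/(1+r)$, where $r=(k+\sigma)/(k+1)$. The following choices give $r=R^*$.

| $(\beta,b)$ | Core | $\sigma$ |
|---|---|---|
| (4,2), (4,3), (5,3) | $K_3$ | $0,\ 1,\ 3/4$ |
| (7,5) | wheel with four spokes | $4\cdot\frac25+\frac16=\frac{53}{30}$ |
| (8,5), (8,6), (8,7) | $K_5$ | $5/7,\ 5/3,\ 15/4$ |
| (12,9) | $K_7$ | $7/3$ |

For $(6,5)$, put into $H$ two copies of $K_4$, each with one edge subdivided. Join both subdivision vertices to a new vertex $u$, and attach a pendant edge to $u$, all within $H$. This core has matching number at most $1+2+2=5$.

The ten vertices of the subdivided cliques all have degree $3$. Join each to its own port of degree $2$ by an omitted edge. This uses $10g(2)=6$ hubs per core. Per core, $\mu(H)\le5+6=11$ and $\mu(G)\ge10+1+6=17$, which matches $R^*=11/6$.

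This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

Part 1 follows from (R1) and inspection of the nine exceptional pairs.

For parts 2 and 3, let $\delta=1$ and $b\ge6$. Then $g(d)=d/(b-d)$ for $d\ge3$. For $3\le i\le b/2$,
$$g(i)+g(b-i)=\frac i{b-i}+\frac{b-i}i,$$
which is smallest at $i=\lfloor b/2\rfloor$. Its value there is $2$ for odd $\beta$, and $2+\frac4{\beta(\beta-2)}$ for even $\beta$.

For $i\le2$, we have $g(b-i)\ge(b-2)/2$, which is at least that value. This determines $R$, and Theorem 1 gives both formulas.

For part 4, (R3) shows that $R^*>2$ requires $\delta=1$ and even $\beta\ge4$. The pairs with $\beta=4,6,8$ are exceptional and have $R^*<2$. The value in part 3 is strictly decreasing in $\beta$, so $(10,9)$ is the unique best pair. The values at $(6,5)$ come directly from Theorem 1. ∎
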